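\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Orthogonal Designs of Maximum Rate with No Zero Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real orthogonal design of order $n$ has at most $\rho(n)$ variables, where $\rho$ is the Radon--Hurwitz function, and a square complex orthogonal design (COD) of order $2^a$ has at most $a+1$ complex variables. In the standard designs that meet these bounds, almost all the entries are zero. In this paper, the real bound is shown to be attained by a design with no zero entries in every order $2^t$. In particular, the design of order $128$ in $16$ variables of equal weight, whose existence was conjectured by Kharaghani, is constructed. For every $a\geq 31$, a maximal-rate COD of order $2^a$ is obtained in which each entry is a variable or its conjugate multiplied by $\pm1$ or $\pm j$. Such designs were known only when $a+1$ is a power of $2$. With arbitrary non-zero coefficients, they are shown to exist for every $a\geq7$ and not to exist for $a=2$. Also, maximal-rate CODs with equal weights and coefficients $0,\pm1$ are constructed whose fraction of zeros tends to $0$ and whose peak-to-average power ratio tends to $1$. This disproves a conjecture of Das and Rajan.
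\end{abstract}

\section{Introduction}\label{sec1}

Square orthogonal designs give space-time block codes (STBCs) that have full diversity and whose symbols can be decoded one at a time \cite{TJC}. Their weight matrices come from families of anticommuting matrices, and this limits the number of variables. A real design of order $n=2^{4s+r}m$, with $m$ odd and $0\leq r\leq3$, has at most $\rho(n)=8s+2^r$ variables \cite{GeS}. A complex orthogonal design (COD) of order $2^a$ has at most $a+1$ complex variables \cite{TiH}. In the usual designs meeting these bounds, each variable occurs once in a row and the remaining entries are zero. Zeros raise the peak-to-average power ratio (PAPR) and require antennas to be switched off \cite{DR1}. They are also unwanted in combinatorics, where designs without zeros, called \emph{full} designs, are used to construct Hadamard matrices. It is therefore of interest to know whether the zeros can be removed without giving up any variable.

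For real designs, Robinson introduced product designs for this purpose \cite{Rob}, \cite{GeS}. They give full designs of order $2^t$ in $2t$ variables, which meet the bound when $t\equiv1,2 \pmod 4$. Order $128$, for which $\rho=16$, has resisted these methods. In \cite[Sec.~5]{Gha}, the existence of any full design of order $128$ in $16$ variables is stated as an open problem, and the existence of one with all weights equal to $8$ is recorded as a conjecture of Kharaghani. The equal-weight design in $16$ variables given there has order $1024$.

For CODs, a maximal-rate design of order $8$ with no zeros appears in \cite{YGT}. Das and Rajan \cite{DR1} obtained such designs whenever $a+1$ is a power of $2$. For general $a$, they reduced the fraction of zeros to
\begin{equation}\label{DRfrac}
1-\frac{a+1}{2^{\lceil\log_2(a+1)\rceil}},
\end{equation}
with every non-zero entry being $\pm x_i$ or $\pm x_i^*$ up to a common scale factor. They conjectured that \eqref{DRfrac} cannot be lowered at the same rate and signaling complexity. In \cite{DR2}, the zeros were removed for all $a$ by allowing entries that combine the real part of one variable with the imaginary part of another. Whether this coordinate interleaving can be avoided was left open. To the best of our knowledge, none of these questions has been settled since.

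The contributions of this paper are the following.
\begin{itemize}
\item We construct a full real design with $\rho(2^t)$ variables in every order $2^t$, which proves Kharaghani's conjecture. The same holds in order $2^tm$ for every odd $m$ and all large $t$ (Theorem \ref{thm_real} and Corollary \ref{cor_real}).
\item We construct full maximal-rate CODs without coordinate interleaving. The coefficients can be taken in $\{\pm1,\pm j\}$ for all $a\geq31$ (Theorem \ref{thm_cod}), and in $\mathbb{C}\setminus\{0\}$ for all $a\geq7$. No such design exists for $a=2$ (Theorem \ref{thm_weak}).
\item We show that, within the class of designs considered in \cite{DR1}, the least fraction of zeros tends to $0$ and the least PAPR tends to $1$ as $a\to\infty$ (Theorem \ref{thm_papr}). Since \eqref{DRfrac} comes arbitrarily close to $\frac12$, the conjecture of Das and Rajan is false.
\end{itemize}

The paper is arranged as follows. Section \ref{sec2} contains the system model and the definitions. Section \ref{sec3} describes the operation on which all the constructions are based. Full real designs and full CODs are obtained in Sections \ref{sec4} and \ref{sec5}, respectively. The PAPR is treated in Section \ref{sec6}, and the cases that remain open are listed in Section \ref{sec7}.

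\textit{Notations}: $\F_Q$ is the field with $Q$ elements and $j=\sqrt{-1}$. The transpose and the conjugate transpose of $A$ are $A^T$ and $A^H$, the entry of $A$ in row $p$ and column $q$ is $A(p,q)$, and $\otimes$ is the Kronecker product. The unit vectors of $\F_2^N$ are $e_1,\ldots,e_N$. For a complex variable $x$, we write $x^{[0]}=x$ and $x^{[1]}=x^*$. In a list, $s_{(m)}$ stands for $m$ copies of $s$. A Hadamard matrix of order $m$ is a $\pm1$ matrix $H$ with $H^TH=mI_m$. One exists whenever $m$ is a power of $2$.

\section{System Model}\label{sec2}

A square STBC for $n$ transmit antennas sends an $n\times n$ codeword $S$ over $n$ channel uses, and the receiver observes $S\mathbf{H}+\mathbf{N}$, where $\mathbf{H}$ is the channel matrix and $\mathbf{N}$ is the noise. Each entry of $S$ is the signal sent by one antenna in one time slot.

\begin{definition}(\textit{Real orthogonal design})
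An $OD(n;s_1,\ldots,s_u)$ is an $n\times n$ matrix $X$ with entries in $\{0,\pm x_1,\ldots,\pm x_u\}$, the $x_i$ being real variables, such that $X^TX=(\sum_i s_ix_i^2)I_n$. The positive integers $s_i$ are its \emph{weights}.
\end{definition}

\begin{definition}(\textit{Single-term COD})
A \emph{single-term COD} of order $n$ and type $(s_1,\ldots,s_N)$ is an $n\times n$ matrix $X$, each of whose entries has the form $cx_i$ or $cx_i^*$, such that $X^HX=(\sum_i s_i|x_i|^2)I_n$ with all $s_i>0$. Here $x_1,\ldots,x_N$ are complex variables, and the constants $c\in\mathbb{C}$ are called the \emph{coefficients}. A COD of order $2^a$ has \emph{maximal rate} if $N=a+1$.
\end{definition}

A design of either kind is \emph{full} if none of its entries is zero. The codeword $S$ is obtained from a COD by replacing $x_i$ with $x_i/\sqrt{s_i}$, so that $S^HS=(\sum_i|x_i|^2)I_n$. Diversity and decoding are therefore the same for all types.

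\begin{definition}(\textit{PAPR})
The PAPR of a single-term COD is the ratio of the largest to the average squared modulus of the entries of $S$, when all the symbols have modulus $1$.
\end{definition}

If the coefficients lie in $\{0,\pm1,\pm j\}$, then $x_i$ and $x_i^*$ together occur $s_i$ times in each column. In this case
\begin{equation}\label{papr}
\text{fraction of zeros}=1-\frac{\sum_is_i}{n},\qquad \text{PAPR}=\frac{n}{N\min_is_i}.
\end{equation}

\subsection{The Standard Maximal-Rate COD}

From now on, $N=a+1$. Let $\mathcal{O}$ and $\mathcal{E}$ be the sets of words of odd and even Hamming weight in $\F_2^N$. Each has $2^a$ elements. The standard COD $G$ \cite{TiH} can be written with rows indexed by $p\in\mathcal{O}$ and columns by $q\in\mathcal{E}$ as
\begin{equation}\label{G}
G(p,q)=\begin{cases}(-1)^{q_1+\cdots+q_{i-1}}\,x_i^{[q_i]}&\text{if }p=q+e_i,\\ 0&\text{if $p$ and $q$ are not at distance 1.}\end{cases}
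\end{equation}
Two distinct columns overlap only if they are indexed by $q$ and $q+e_i+e_l$ with $i<l$. The two common rows then contribute $x_i^{[1-q_i]}x_l^{[1-q_l]}$ to the inner product with opposite signs. Hence $G^HG=(\sum_i|x_i|^2)I$.

We call a pair $(p,q)$ with $p=q+e_i$ an \emph{edge} in \emph{direction} $i$, and we call $x_i^{[q_i]}$ its \emph{label}.

\section{Mixing the Rows and Columns of a Design}\label{sec3}

Partition the rows of a design into \emph{row cells} and its columns into \emph{column cells}. All our designs are obtained by applying a scaled unitary matrix within each cell.

\begin{lemma}\label{lem_mix}
Let $X^HX=\psi I_n$. Let $U$ and $V$ be block diagonal with respect to the row cells and the column cells, respectively, with $U^HU=\alpha I_n$ and $V^HV=\beta I_n$. Then $X'=UXV$ satisfies $X'^HX'=\alpha\beta\psi I_n$. Further, if $p'$ lies in the row cell $R$ and $q'$ lies in the column cell $C$, then
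\begin{equation}\label{entry}
X'(p',q')=\sum_{p\in R,\ q\in C}U(p',p)\,X(p,q)\,V(q,q').
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $X'^HX'=\alpha V^HX^HXV=\alpha\beta\psi I_n$. Equation \eqref{entry} holds because $U$ and $V$ are block diagonal.
\end{IEEEproof}

For $X=G$, the sum \eqref{entry} runs over the edges joining $R$ to $C$. It is a single term whenever all these edges have the same label. The construction of \cite{DR1} is the case in which only one side is mixed, by Hadamard matrices, and the cells are the cosets of a shortened Hamming code. We apply this one-sided method to real designs in Section \ref{sec4}, mix both sides in Section \ref{sec5}, and use non-linear cells of unequal sizes in Section \ref{sec6}.

\section{Full Real Designs Meeting the Radon--Hurwitz Bound}\label{sec4}

We first need the positions of the variables in the classical design with $\rho(2^t)$ variables. Let $t=4s+r$ with $0\leq r\leq3$, and write the elements of $\F_2^t$ as
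\[
\big(v_0;(c_1,v_1),\ldots,(c_s,v_s)\big),\qquad v_0\in\F_2^r,\quad (c_b,v_b)\in\F_2\times\F_2^3 .
\]
Let $T_0$ consist of the $2^r$ vectors that vanish outside $v_0$. For $1\leq b\leq s$, let $T_b$ consist of the $8$ vectors that have $c_b=1$ and vanish outside $(c_b,v_b)$. The set $T=T_0\cup\cdots\cup T_s$ has $\rho(2^t)$ elements.

\begin{lemma}\label{lem_HR}
There is an $OD(2^t;1,\ldots,1)$ in variables $x_v$, $v\in T$, with rows and columns indexed by $\F_2^t$, whose $(p,q)$ entry is $\pm x_{p+q}$ if $p+q\in T$ and is zero otherwise.
\end{lemma}
\begin{IEEEproof}
The real numbers, the complex numbers, the quaternions and the octonions have standard bases $\{\mathbf{i}_v:v\in\F_2^r\}$, for $r=0,1,2,3$, with $\mathbf{i}_v\mathbf{i}_w=\pm\mathbf{i}_{v+w}$. Their norms are multiplicative. So the matrix of left multiplication by $\sum_v x_v\mathbf{i}_v$ is the required design when $s=0$.

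Let $O$ be this matrix for $r=3$, in $8$ new variables, and let $X$ be the design of order $2^t$. Put
\begin{equation}\label{step}
X'=\begin{bmatrix}X\otimes I_8& I_{2^t}\otimes O\\ -I_{2^t}\otimes O^T& X^T\otimes I_8\end{bmatrix}.
\end{equation}
The upper right block of $X'^TX'$ is $X^T\otimes O-X^T\otimes O=0$. Each diagonal block is the identity times the sum of the squares of all the variables. Let $c_{s+1}$ index the two blocks in \eqref{step}, and let $v_{s+1}$ index the second tensor factor. Then the old variables keep their positions and the new ones occupy $T_{s+1}$. The lemma follows by induction on $s$.
\end{IEEEproof}

\begin{theorem}\label{thm_real}
Let $n=2^tm$ with $m$ odd and $t\geq3$. Let $u=\rho(n)$, and let $K=2^k$ satisfy $K\leq u<2K$. If there is a Hadamard matrix of order $n/K$, then there is a full
\[
OD\Big(n;\ \big(\tfrac{n}{K}\big)_{(2K-u)},\ \big(\tfrac{n}{2K}\big)_{(2u-2K)}\Big).
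\]
\end{theorem}
\begin{IEEEproof}
Note that $K\geq8$. Let $\kappa=K/8$, list the elements of $\F_2^{k-3}$ as $\beta_0=0,\beta_1,\ldots,\beta_{\kappa-1}$, and extend the list periodically by $\beta_{b+\kappa}=\beta_b$. Regard $\F_2^r$ as a subspace of $\F_2^3$, and define a linear map $h:\F_2^t\to\F_2^3\times\F_2^{k-3}$ by
\[
h\big(v_0;(c_1,v_1),\ldots,(c_s,v_s)\big)=\Big(\sum_{b=0}^sv_b,\ \sum_{b=1}^sc_b\beta_b\Big).
\]

\noindent\textit{Claim 1}: On $T$, the map $h$ takes each of its $K$ possible values once or twice.

The set $T_b$ is mapped injectively into $\F_2^3\times\{\beta_b\}$, and onto it if $b\geq1$ or $r=3$. Since $8s<u<2K$, we have $s<2\kappa$. So no element occurs more than twice among $\beta_0,\ldots,\beta_s$, and no value is taken more than twice. If $r=3$, then $u\geq K$ gives $s\geq\kappa-1$, and $T_0,\ldots,T_{\kappa-1}$ cover all the values. If $r<3$, then $u\geq K$ gives $s\geq\kappa$, and $T_1,\ldots,T_\kappa$ cover them. This proves the claim. By counting, exactly $u-K$ values are taken twice.

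\noindent\textit{Claim 2}: There is a matrix $X'$ with $X'^TX'=\frac nK(\sum_v x_v^2)I_n$, each of whose entries is $\sum_{v\in T,\,h(v)=\delta}\pm x_v$ for some $\delta$.

Let $X$ be the design of Lemma \ref{lem_HR}. The rows and columns of $X\otimes I_m$ are indexed by pairs $(q,\mu)$ with $q\in\F_2^t$ and $1\leq\mu\leq m$. Group the columns into cells according to the value $\tau=h(q)$. As $h$ is onto, each cell has $n/K$ columns. Apply Lemma \ref{lem_mix} with $U=I_n$ and with Hadamard matrices as the blocks of $V$. Within the cell $\tau$, the row $(p,\mu)$ of $X\otimes I_m$ contains exactly the variables $x_v$ with $h(v)=h(p)+\tau$, once each. The claim now follows from \eqref{entry}.

It remains to deal with the entries having two terms. We use the standard device of half sums and differences (see, e.g., \cite[Sec.~5]{Gha}). For each pair $v\neq w$ in $T$ with $h(v)=h(w)$, substitute
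\[
x_v=\tfrac12(y_v+y_w),\qquad x_w=\tfrac12(y_v-y_w).
\]
Each of the four expressions $\pm x_v\pm x_w$ becomes $\pm y_v$ or $\pm y_w$, and $x_v^2+x_w^2=\frac12(y_v^2+y_w^2)$. Every entry is now a single variable with a sign, and the weights are as stated.
\end{IEEEproof}

\begin{corollary}\label{cor_real}
\begin{enumerate}
\item For every $t\geq0$, there is a full design of order $2^t$ in $\rho(2^t)$ variables.
\item If $u\geq8$ is a power of $2$ and $n=2^{u/2-1}$, there is a full $OD(n;(n/u)_{(u)})$. In particular, an $OD(128;8_{(16)})$ exists.
\item For every odd $m$ and all sufficiently large $t$, there is a full design of order $2^tm$ in $\rho(2^tm)$ variables.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For $t\leq2$, the designs of Lemma \ref{lem_HR} are already full. The rest of 1) is the case $m=1$ of Theorem \ref{thm_real}, and so is 2), because $\rho(2^{u/2-1})=u$. For 3), we use Seberry's theorem \cite{Seb} that, for each odd $m$, Hadamard matrices of order $2^im$ exist for all large $i$. It applies because $K\leq2t+2$.
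\end{IEEEproof}

The design of order $128$ can be written down directly. Let $O_x$ and $O_y$ be the $8\times8$ octonion designs in two disjoint sets of variables. Let $V$ be the $64\times64$ matrix, with rows $(q,q')$ and columns $(\tau,\xi)$ in $\F_2^3\times\F_2^3$, whose entry is $(-1)^{\xi\cdot q}$ if $q+q'=\tau$ and is zero otherwise. Then
\[
\begin{bmatrix}(O_x\otimes I_8)V&(I_8\otimes O_y)V\\ -(I_8\otimes O_y^T)V&(O_x^T\otimes I_8)V\end{bmatrix}
\]
is an $OD(128;8_{(16)})$. For comparison, if $A$ and $B$ are the real and imaginary parts of the COD of \cite{DR1} for $a=7$, then $\left[\begin{smallmatrix}A&B\\B&-A\end{smallmatrix}\right]$ is a full design in $16$ variables, but its order is $256$. No order below $128$ admits $16$ variables.

\section{Full Complex Designs of Maximum Rate}\label{sec5}

The substitution used in Theorem \ref{thm_real} does not work for CODs. It turns $x_v+x_w^*$ into a coordinate-interleaved variable. Instead, we choose the cells so that the edges joining a row cell to a column cell always carry one and the same label.

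\subsection{Designs with Coefficients $\pm1,\pm j$}

We make use of the following lemma, which encodes the comparison of two integers in the rank of a small matrix. It is an instance of the familiar representation of branching programs by determinants \cite{Val}. We identify $\delta=(\delta_0,\ldots,\delta_{k-1})\in\F_2^k$ with the integer $\sum_i\delta_i2^i$ for the purpose of comparison only. Sums of such vectors are always taken in $\F_2^k$. Let $f=(0,\ldots,0,1)^T\in\F_2^k$.

\begin{lemma}\label{lem_cmp}
For every integer $0\leq\theta<2^k$, there is a $k\times k$ matrix $M_\theta(\delta)$ over $\F_2$, whose entries are affine functions of $\delta\in\F_2^k$, with the following properties.
\begin{enumerate}
\item If $\delta\geq\theta$, then $M_\theta(\delta)$ is invertible.
\item If $\delta<\theta$, then the kernel of $M_\theta(\delta)$ is $\{0,\zeta\}$ for a vector $\zeta$ with $\zeta_0=1$, and $f$ is not in the image of $M_\theta(\delta)$.
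\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\theta_i$ be the binary digits of $\theta$. For $z=(z_0,\ldots,z_{k-1})^T$, put
\[
\lambda_i(z)=\begin{cases}\delta_iz_i&\text{if }\theta_i=1,\\ \delta_iz_0+(1+\delta_i)z_i&\text{if }\theta_i=0,\end{cases}
\]
and define
\[
M_\theta(\delta)z=\big(z_1+\lambda_0(z),\ \ldots,\ z_{k-1}+\lambda_{k-2}(z),\ \lambda_{k-1}(z)\big)^T .
\]
We have $M_\theta(\delta)z\in\{0,f\}$ if and only if $z_{i+1}=\lambda_i(z)$ for $0\leq i\leq k-2$. These equations determine $z$ from $z_0$. So their solutions are $0$ and one vector $\zeta$ with $\zeta_0=1$.

Put $\zeta_k=\lambda_{k-1}(\zeta)$. Then $\zeta_{i+1}$ is the AND of $\delta_i$ and $\zeta_i$ if $\theta_i=1$, and is their OR if $\theta_i=0$. By induction on $i$, $\zeta_i=1$ if and only if $(\delta\bmod2^i)\geq(\theta\bmod2^i)$. Hence $M_\theta(\delta)\zeta$ equals $f$ if $\delta\geq\theta$ and equals $0$ otherwise. Both statements follow.
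\end{IEEEproof}

\begin{theorem}\label{thm_cod}
Let $a\geq31$, $n=2^a$ and $N=a+1$, and let $K=2^k$ satisfy $K\leq N<2K$. There is a full single-term COD of order $n$ in $N$ variables, with coefficients in $\{\pm1,\pm j\}$ and of type
\[
\Big(\big(\tfrac nK\big)_{(2K-N)},\ \big(\tfrac n{2K}\big)_{(2N-2K)}\Big).
\]
\end{theorem}
\begin{IEEEproof}
We construct the cells, count the edges between them, and then choose the mixing matrices.

\smallskip
\noindent\textit{Naming the coordinates}: Write $N-K=d_0+d_1$ with $0\leq d_0,d_1\leq K/2$. For $b\in\{0,1\}$, put
\[
M^b(\delta)=M_{d_b}(\delta+bf),\qquad \mathcal{P}_b=\{\delta\in\F_2^k:\ \delta+bf<d_b\}.
\]
The set $\mathcal{P}_b$ has $d_b$ elements, all with last digit $\delta_{k-1}=b$. The matrix $M^b(\delta)$ is singular exactly when $\delta\in\mathcal{P}_b$. Let $\mathcal{P}=\mathcal{P}_0\cup\mathcal{P}_1$.

Give the $N$ coordinates of $\F_2^N$ the names $\delta$, for $\delta\in\F_2^k$, and $\delta'$, for $\delta\in\mathcal{P}$. Let $h:\F_2^N\to\F_2^k$ be the linear map with $h(e_\delta)=h(e_{\delta'})=\delta$, and let
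\[
F=\{q\in\mathcal{E}:h(q)=0\}.
\]
Since $h(e_0+e_\delta)=\delta$, the map $h$ is onto on $\mathcal{E}$, and hence on $\mathcal{O}$. So $|F|=n/K$, and the words of a given parity with a given value of $h$ form a coset of $F$.

\smallskip
\noindent\textit{The cells}: Consider the words of $F$ supported on the $K/2$ unprimed coordinates $\delta$ with $\delta_{k-1}=1-b$. They are defined by the parity condition and by $k-1$ further conditions, because the last digit of $h$ vanishes on every even word with this support. So they form a space of dimension at least $K/2-k$. This is at least $2k$, as $k\geq5$. Choose in it a subspace $W_b$ of dimension $2k$, and identify $W_b$ with $\F_2^k\times\F_2^k$.

The spaces $W_0$ and $W_1$ have disjoint supports. The words $u_\delta=e_\delta+e_{\delta'}$, $\delta\in\mathcal{P}$, lie in $F$, and each uses its own primed coordinate. Hence, for some subspace $F'$,
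\[
F=W_0\oplus W_1\oplus\operatorname{span}\{u_\delta:\delta\in\mathcal{P}\}\oplus F'.
\]
Let $Z=\F_2^k\times\F_2^k$, and call its two factors slot $0$ and slot $1$. For $\sigma\in\F_2^k$, define an injective linear map $\iota_\sigma:Z\to F$ by
\[
\iota_\sigma(z^0,z^1)=\big(z^0,M^0(\sigma)z^0\big)\oplus\big(z^1,M^1(\sigma)z^1\big)\in W_0\oplus W_1 .
\]
For $\tau\in\F_2^k$, define a linear map $\varphi_\tau:F\to Z$ as follows.
\begin{itemize}
\item $(y,y')\in W_b$ is sent to the vector $y'+\big(M^b(\tau)+M^b(0)\big)y$ in slot $b$.
\item $u_\delta$, for $\delta\in\mathcal{P}_b$, is sent to the vector $f$ in slot $b$.
\item $F'$ is sent to $0$.
\end{itemize}
The map $\varphi_\tau$ is onto. Since $M^b$ is affine, $M^b(\sigma)+M^b(\tau)+M^b(0)=M^b(\sigma+\tau)$. Therefore
\begin{equation}\label{comp}
\varphi_\tau\iota_\sigma(z^0,z^1)=\big(M^0(\sigma+\tau)z^0,\ M^1(\sigma+\tau)z^1\big).
\end{equation}
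Split the odd words with $h=\sigma$ into cosets of $\iota_\sigma(Z)$. These are the row cells, and each has $K^2$ elements. Split the even words with $h=\tau$ into cosets of $\ker\varphi_\tau$. These are the column cells, and each has $|F|/K^2$ elements.

Fix a row cell $R=p+\iota_\sigma(Z)$ and a column cell $C=q+\ker\varphi_\tau$, and let $\delta=\sigma+\tau$. An edge joining $R$ to $C$ has a direction $i$ with $h(e_i)=\delta$. For such an $i$, we have $p+q+e_i\in F$. The edge in direction $i$ at the word $p+\iota_\sigma(z)$ ends in $C$ if and only if
\begin{equation}\label{edge}
\varphi_\tau\iota_\sigma(z)=\varphi_\tau(p+q+e_i).
\end{equation}

\noindent\textit{Claim 1}: If $\delta\notin\mathcal{P}$, then exactly one edge joins $R$ to $C$, and its direction is $\delta$.

The only possible direction is $i=\delta$. Both matrices in \eqref{comp} are invertible, so \eqref{edge} has exactly one solution.

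\smallskip
\noindent\textit{Claim 2}: If $\delta\in\mathcal{P}_b$, then exactly two edges join $R$ to $C$. They have the same label, and their common direction is $\delta$ or $\delta'$. Their parameters $z$ differ by a vector $\hat\zeta$ that is zero in slot $1-b$ and has first digit $1$ in slot $b$.

By \eqref{comp} and Lemma \ref{lem_cmp}, the kernel of $\varphi_\tau\iota_\sigma$ is $\{0,\hat\zeta\}$, with $\hat\zeta$ as described. Its image has index $2$ in $Z$ and does not contain $\varphi_\tau(u_\delta)$. The right sides of \eqref{edge} for $i=\delta$ and $i=\delta'$ differ by $\varphi_\tau(u_\delta)$. So \eqref{edge} is solvable for exactly one of these two directions, and it then has two solutions, $z$ and $z+\hat\zeta$.

The corresponding endpoints in $C$ differ by $\iota_\sigma(\hat\zeta)\in W_b$. Since $\delta_{k-1}=b$, every word of $W_b$ vanishes at both $\delta$ and $\delta'$. So the two endpoints agree in the coordinate $i$, and the two labels are equal. This proves the claim.

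\smallskip
\noindent\textit{The mixing matrices}: Fix a base point $p$ in each row cell, so that the cell is indexed by $z=(z^0,z^1)\in Z$. Let
\[
\omega(z)=j^{\,z^0_0+z^1_0},
\]
where the first digits $z^0_0$ and $z^1_0$ are added as integers. On each row cell, take the block of $U$ to be $H\operatorname{diag}(\omega(z))$, with $H$ a Hadamard matrix of order $K^2$. On each column cell, take the block of $V$ to be a Hadamard matrix of order $|F|/K^2$, which is a power of $2$. By Lemma \ref{lem_mix}, $X=UGV$ satisfies
\[
X^HX=\frac nK\Big(\sum_i|x_i|^2\Big)I_n .
\]

In the case of Claim 1, the entry \eqref{entry} is $\pm\omega(z)x_i^{[c]}$ for some $c\in\{0,1\}$. In the case of Claim 2, it is $\big(\pm\omega(z)\pm\omega(z+\hat\zeta)\big)x_i^{[c]}$. Since $\omega(z+\hat\zeta)=\pm j\,\omega(z)$, this equals $(1+j)x_i^{[c]}$ times an element of $\{\pm1,\pm j\}$.

Finally, for the $2(N-K)$ variables named $\delta$ or $\delta'$ with $\delta\in\mathcal{P}$, substitute $x_i=y_i/(1+j)$. Then
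\[
(1+j)x_i=y_i,\qquad(1+j)x_i^*=jy_i^*,\qquad|x_i|^2=\tfrac12|y_i|^2 .
\]
All the coefficients are now in $\{\pm1,\pm j\}$, and the type is as stated.
\end{IEEEproof}

When $N$ is not a power of $2$, \eqref{papr} shows that the PAPR of this design is $2K/N<2$. This is also the PAPR of the design of \cite{DR1}, so the zeros have been removed with no increase in peak power.

\subsection{Designs with Arbitrary Coefficients}

Much smaller orders can be reached if the coefficients are unrestricted. The cells in the first part of the next theorem are codes of the kind introduced by Levenshtein \cite{Lev}.

\begin{theorem}\label{thm_weak}
A full single-term COD of order $2^a$ in $a+1$ variables exists for every $a\geq7$. It does not exist for $a=2$.
\end{theorem}
\begin{IEEEproof}
We prove the theorem through three claims. In the first two, $N\geq8$.

\smallskip
\noindent\textit{Claim 1}: If any one number is deleted from $\{1,3,\ldots,2N-1\}$, the subset sums of the remaining numbers cover all the residues modulo $4N$.

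Inspection of the seven cases shows that any six of $1,3,\ldots,13$ have all the $26$ integers $8,9,\ldots,33$ among their subset sums. Start with six such numbers that have not been deleted, and adjoin the other $N-7$ numbers in increasing order. The first of these is at most $15$. Each is at least $13$ and exceeds its predecessor by at most $4$. So each is no larger than the length of the current run of consecutive subset sums, and it extends the run by its own value. The final run has length at least $26+13(N-7)\geq4N$.

\smallskip
\noindent\textit{Claim 2}: The design exists for $N\geq8$.

Group the words $q\in\F_2^N$ into cells according to the residue of $\sum_i(2i-1)q_i$ modulo $4N$. Odd residues $\sigma$ give row cells, and even residues $\tau$ give column cells. An edge with label $x_i$ joins cells with $\sigma-\tau=2i-1$, and an edge with label $x_i^*$ joins cells with $\sigma-\tau=-(2i-1)$. Each odd residue modulo $4N$ has exactly one of these $2N$ forms. So all the edges between two given cells have the same label, say $x_i^{[c]}$. By Claim 1, the cell $\tau$ contains a word with $q_i=c$, so there is at least one such edge.

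Let the blocks of $U$ and $V$ be unitary. By \eqref{entry}, $UGV$ is a single-term COD. Each of its coefficients is a real-analytic function on a product of unitary groups, which is connected. None of these functions is identically zero, since suitable permutation matrices make it $\pm1$. So all of them are non-zero for almost every choice of the blocks.

\smallskip
\noindent\textit{Claim 3}: The design does not exist for $a=2$.

Let $X$ be such a design, with the variables rescaled so that all $s_i=1$. The matrices multiplying the real and imaginary parts of $x_1,x_2,x_3$ are unitary. Multiplying them by the inverse of the first gives $I_4$ and five anticommuting, anti-Hermitian, unitary matrices. The first four of these five are unique up to unitary similarity \cite{TiH}. The fifth is a scalar multiple of their product and is determined up to sign (see, e.g., \cite[Sec.~IV]{KSR}). Changing this sign replaces $x_3$ by $x_3^*$. So, after this replacement if necessary, $X=U\Omega V$ with $U$ and $V$ unitary and
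\[
\Omega=\begin{bmatrix}0&x_1&x_2&x_3\\-x_1&0&x_3^*&-x_2^*\\-x_2&-x_3^*&0&x_1^*\\-x_3&x_2^*&-x_1^*&0\end{bmatrix},
\]
which is itself a COD in three variables.

If $u^T$ is a row of $U$ and $v$ is a column of $V$, the corresponding entry of $X$ is $\sum_{i<l}(u_iv_l-u_lv_i)\,\Omega(i,l)$. The six functions $\Omega(i,l)$, $i<l$, are linearly independent over $\mathbb{C}$. So this entry is a non-zero single term only if exactly one of the six minors is non-zero, that is, only if $u$ and $v$ span a coordinate plane.

If some $u$ had two or more non-zero coordinates, all four columns of $V$ would lie in one plane, which is impossible. So every row of $U$, and likewise every column of $V$, is a multiple of a coordinate vector. As $U$ and $V$ are invertible, some $u$ is parallel to some $v$. The corresponding entry is zero, a contradiction.
\end{IEEEproof}

\section{PAPR of Maximal-Rate CODs}\label{sec6}

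We now return to the class of \cite{DR1}, in which the coefficients are $0,\pm1$ and all the weights are equal to some $w$. Such a design can be full only if $Nw=2^a$, so zeros are unavoidable unless $N$ is a power of $2$. In this section, we show that their fraction can nevertheless be made arbitrarily small.

The cells will have slightly unequal sizes, and they will be mixed by weighing matrices of a common weight. A \emph{weighing matrix} $W(n,w)$ is an $n\times n$ matrix $W$ with entries $0,\pm1$ and $WW^T=wI_n$. Existence results of the kind we need are known \cite{GhK}. We derive a version from Corollary \ref{cor_real} in which the threshold does not depend on $M$.

\begin{lemma}\label{lem_weigh}
For every $\ell\geq1$, there is an $n_1$ such that a $W(n_0M,2\ell n_0)$ exists for every integer $M>2\ell$ and every power of two $n_0\geq n_1$.
\end{lemma}
\begin{IEEEproof}
Let $J\geq\max(\ell,4)$ be a power of $2$, let $H$ be a Hadamard matrix of order $J$, and put $n_1=2^{J-1}$. Let $P$ be the cyclic shift matrix and $R$ the reversal matrix of order $M$, so that $RP=P^{-1}R$. For $1\leq c\leq J$, put
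\[
S_c=\sum_{i=1}^\ell H(c,i)(P^i+P^{-i}),\qquad A_c=\sum_{i=1}^\ell H(c,i)(P^i-P^{-i}).
\]
These have entries $0,\pm1$, because $M>2\ell$. Denote the $2J$ matrices $S_c$ and $A_cR$ by $Z_1,\ldots,Z_{2J}$.

The products $S_cS_{c'}^T=S_cS_{c'}$ and $(A_cR)(A_{c'}R)^T=-A_cA_{c'}$ are symmetric, since circulant matrices commute. The product $S_c(A_{c'}R)^T=S_cA_{c'}R$ is a circulant times $R$, and so is symmetric too. Hence $Z_iZ_l^T=Z_lZ_i^T$ for all $i,l$. By the orthogonality of the columns of $H$,
\[
\sum_{i=1}^{2J}Z_iZ_i^T=J\sum_{i=1}^\ell\big[(P^i+P^{-i})^2-(P^i-P^{-i})^2\big]=4J\ell I_M .
\]

Corollary \ref{cor_real} gives a design of order $n_1$ in $2J$ variables of equal weight with no zeros. Its Kronecker product with a Hadamard matrix of order $n_0/n_1$ is an $OD(n_0;(n_0/2J)_{(2J)})$, which we write as $\sum_ix_iB_i$. The $B_i$ have disjoint supports, $B_iB_i^T=\frac{n_0}{2J}I$, and $B_iB_l^T+B_lB_i^T=0$ for $i\neq l$. So $W=\sum_iB_i\otimes Z_i$ has entries $0,\pm1$, and $WW^T=\frac{n_0}{2J}\cdot4J\ell\,I=2\ell n_0I$.
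\end{IEEEproof}

The next lemma uses the construction of nearly perfect single-error-correcting codes due to Kabatiansky and Panchenko \cite{KP}, which \"Osterg{\aa}rd \cite{Ost} applied to partitions of the cube. We include a proof because we need control of the size of every part.

\begin{lemma}\label{lem_part}
For every $0<\epsilon<1$, there is an $\ell_0$ such that the following holds for all sufficiently large $a$. There are an integer $1\leq\ell\leq\ell_0$, a power of two $n_0\geq2^{a/2}$, and a partition of $\F_2^a$ into codes of minimum distance at least $3$, such that each code has size $n_0M$ for some integer $M>2\ell$, and
\[
2\ell n_0a\geq(1-\epsilon)2^a .
\]
\end{lemma}
\begin{IEEEproof}
Let $\eta=\epsilon/6$. By the prime number theorem, we can fix an integer $\mu$ with $2^{-\mu}\leq\eta$ and a prime $Q$ with $2^\mu<Q\leq(1+\eta)2^\mu$. For $r\geq2$, let $L=(Q^r-1)/(Q-1)$, and let $\gamma_1,\ldots,\gamma_L$ be pairwise non-proportional non-zero vectors of $\F_Q^r$. Define $g:(\F_2^\mu)^L\to\F_Q^r$ by
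\[
g(v_1,\ldots,v_L)=\sum_{b=1}^L\bar v_b\gamma_b,
\]
where $\bar v\in\{0,\ldots,2^\mu-1\}$ is the integer with binary digits $v$, regarded as an element of $\F_Q$. Let $M_c=|g^{-1}(c)|$, and let $\bar M=2^{\mu L}Q^{-r}$ be the average of the $M_c$.

\smallskip
\noindent\textit{Sizes of the fibres}: With $\chi(y)=e^{2\pi jy/Q}$, Fourier inversion gives
\[
\frac{M_c}{\bar M}=\sum_{\xi\in\F_Q^r}\chi(-\xi\cdot c)\prod_{b=1}^L\Big(2^{-\mu}\sum_{y=0}^{2^\mu-1}\chi(y\,\xi\cdot\gamma_b)\Big).
\]
For $\xi\neq0$, exactly $Q^{r-1}$ indices $b$ have $\xi\cdot\gamma_b\neq0$. For each of them, the sum over all $y\in\F_Q$ vanishes, so the factor has modulus at most $(Q-2^\mu)/2^\mu\leq\eta$. Hence
\[
|M_c/\bar M-1|\leq Q^r\eta^{Q^{r-1}}.
\]
Choose $r_0$ such that, for all $r\geq r_0$, this bound is at most $\eta$, $\bar M\geq2/\eta$ and $Q^{-r}\leq\eta$. For such an $r$, let $\ell$ be the largest integer with $2\ell<\min_cM_c$. Then
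\begin{equation}\label{ell}
2\ell\geq(1-\eta)\bar M-2\geq(1-2\eta)\bar M .
\end{equation}

\noindent\textit{Choice of $r$}: Put $\Lambda_r=(2^\mu-1)L$. As $r\to\infty$, $\log_2\Lambda_r-r\log_2Q$ converges, and $\log_2Q$ is irrational. So the fractional parts of $\log_2\Lambda_r$, $r\geq r_0$, are dense in $[0,1]$. Hence there is a finite set $\mathcal{R}$ of integers $r\geq r_0$ such that every large $a$ satisfies
\begin{equation}\label{fit}
(1-\eta)2^s\Lambda_r\leq a\leq2^s\Lambda_r
\end{equation}
for some $r\in\mathcal{R}$ and some integer $s\geq0$. Let $\ell_0$ be the largest value of $\ell$ for $r\in\mathcal{R}$.

\smallskip
\noindent\textit{The partition}: Name the $a$ coordinates by distinct triples $(b,v,y)$, with $1\leq b\leq L$, $0\neq v\in\F_2^\mu$ and $y\in\F_2^s$. There are enough triples by \eqref{fit}. Include all the triples with $y=0$, and one triple for each unit vector $y$. This is possible because $\Lambda_r+s\leq a$ for large $a$.

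Let $\pi:\F_2^a\to(\F_2^\mu)^L\times\F_2^s$ be the linear map that sends the coordinate $(b,v,y)$ to the vector having $v$ in position $b$, $y$ in the last position, and zeros elsewhere. It is onto, so its fibres have size $n_0=2^{a-\mu L-s}$. Since $L$ is bounded and $s=O(\log a)$, we have $n_0\geq2^{a/2}$ for large $a$. Give a word with image $(v_1,\ldots,v_L,y)$ the colour $(g(v_1,\ldots,v_L),y)$. The class of colour $(c,y)$ has size $n_0M_c$.

Consider two words at distance $1$ or $2$. If they differ in two coordinates having the same $b$ and $v$, then their values of $y$ differ. Otherwise, exactly one or two of $v_1,\ldots,v_L$ differ. Their values of $g$ then differ, since any two of the $\gamma_b$ are linearly independent. So every class has minimum distance at least $3$.

Finally, $\Lambda_r/Q^r\geq(1-Q^{-r})(2^\mu-1)/Q\geq(1-\eta)^3$. With \eqref{ell} and \eqref{fit}, this gives
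\[
\frac{2\ell n_0a}{2^a}\geq\frac{(1-2\eta)a}{2^sQ^r}\geq(1-2\eta)(1-\eta)^4\geq1-\epsilon .
\]
\end{IEEEproof}

\begin{theorem}\label{thm_papr}
For every $0<\epsilon<1$ and all sufficiently large $a$, there is a maximal-rate COD of order $2^a$ with equal weights and entries in $\{0,\pm x_i,\pm x_i^*\}$, whose fraction of zeros is at most $\epsilon$ and whose PAPR is at most $1/(1-\epsilon)$.
\end{theorem}
\begin{IEEEproof}
Deleting the last coordinate identifies $\mathcal{E}$ with $\F_2^a$. Take the codes of Lemma \ref{lem_part} as the column cells of $G$, and put $w=2\ell n_0$. Since $\ell\leq\ell_0$ and $n_0\geq2^{a/2}$, Lemma \ref{lem_weigh} provides, for large $a$, a weighing matrix of weight $w$ on each cell. Let these be the blocks of $V$.

Two neighbours of an odd word are at distance $2$, so they lie in different cells. Hence, by Lemma \ref{lem_mix} with $U=I$, every entry of $GV$ is $0$, $\pm x_i$ or $\pm x_i^*$, and the type of $GV$ is $(w_{(N)})$. As $Nw\geq(1-\epsilon)2^a$, both bounds follow from \eqref{papr}.
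\end{IEEEproof}

After division by $\sqrt w$, these designs have exactly the form of those in \cite{DR1}, and hence the same signaling complexity. For $a=2^k$, the conjectured minimum \eqref{DRfrac} equals $\frac12-2^{-k-1}$, whereas the fraction of zeros in Theorem \ref{thm_papr} tends to $0$. So the conjecture fails for all large $k$. Since the PAPR is never below $1$, the limit obtained for it is the best possible. Table \ref{tab} compares the complex designs.

\begin{table}[h]
\centering
\caption{Maximal-rate single-term CODs of order $2^a$, with $N=a+1$ and $\bar N=2^{\lceil\log_2N\rceil}$}
\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
Design & Range & Coefficients & Fraction of zeros & PAPR\\ \hline
Standard \cite{TiH} & all $a$ & $0,\pm1$ & $1-N/2^a$ & $2^a/N$\\ \hline
Das--Rajan \cite{DR1} & all $a$ & $0,\pm1$ & $1-N/\bar N$ & $\bar N/N$\\ \hline
Theorem \ref{thm_cod} & $a\geq31$ & $\pm1,\pm j$ & $0$ & $\bar N/N$\\ \hline
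Theorem \ref{thm_weak} & $a\geq7$ & non-zero complex & $0$ & not estimated\\ \hline
Theorem \ref{thm_papr} & $a\to\infty$ & $0,\pm1$ & $o(1)$ & $1+o(1)$\\ \hline
\end{tabular}
\end{table}

\section{Discussion and Concluding Remarks}\label{sec7}

We have shown that the maximum number of variables of a real orthogonal design of order $2^t$ is always attained by a full design. The same is true of single-term CODs of order $2^a$ for all $a\geq7$, and with coefficients $\pm1,\pm j$ for all $a\geq31$. We have also shown that the least PAPR of maximal-rate CODs with equal weights and coefficients $0,\pm1$ tends to $1$. The orders in Theorems \ref{thm_cod} and \ref{thm_papr} are far larger than any practical number of antennas, so these two theorems are to be read as existence results. The following questions are not answered here.
\begin{enumerate}
\item Does a full single-term COD of maximal rate exist for $a=4,5,6$? By Theorem \ref{thm_weak} and \cite{DR1}, these are the only undecided values.
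\item For which $a\leq30$, with $a+1$ not a power of $2$, can the coefficients be taken in $\{\pm1,\pm j\}$? What is the smallest $a$ for which \eqref{DRfrac} can be lowered with equal weights?
\item Is there a family of maximal-rate CODs with coefficients $\pm1,\pm j$ that is full and, at the same time, has PAPR tending to $1$?
\end{enumerate}

\end{document}
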